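# Incommensurable links with trace field ℚ(i, √2), from a tetrahedron and a cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chesebro and DeBlois proved that for every $k\ge 2$ there are infinitely many commensurability classes of hyperbolic $k$-component links with trace field $\mathbb Q(i,\sqrt2)$. We give a short proof. The links are made from the edges of two cell decompositions of $S^3$, one with a single tetrahedron and one with a single cube. Their topology and their cusp shapes follow from three edge cycles of length five.

## 1. Introduction

Put $F=\mathbb Q(i,\sqrt2)$. Two manifolds are *commensurable* if they have a common finite cover. The *trace field* of $\mathbb H^3/\Gamma$ is the field generated by the traces of $\Gamma<\mathrm{PSL}_2(\mathbb C)$.

**Theorem 1** (Chesebro–DeBlois [1, Theorem 1]). *For every $k\ge2$ there are infinitely many $k$-component links in $S^3$ whose complements are hyperbolic, are pairwise incommensurable, and have trace field $F$.*

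**Previous work.** Gluing along thrice-punctured spheres, following Adams and Neumann–Reid, gives infinitely many commensurability classes of hyperbolic 3-manifolds with trace field $F$; see [6, §5.6] and the introduction of [2]. Theorem 1 further requires link complements with a fixed number of components.

The only proof I know is that of [1], whose two-component case is reworked in [2]. It starts from diagrams of two tangles. It constructs two Kleinian groups by explicit matrices and matches them with Wirtinger presentations. It then promotes these isomorphisms to homeomorphisms by characteristic submanifold theory and Johannson's theorem. Finally, [1] assembles the groups with Maskit's combination theorem and finds the cusp shapes by evaluating words for the longitudes.

**What is new.** The theorem is not new; the proof is. We never have to identify a hyperbolic manifold with a given tangle complement. Instead, one gluing pattern defines both the link and the metric.

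* A handle cancellation shows at once that the ambient manifold is $S^3$ and that one component is unknotted. This replaces the diagrams, the Wirtinger presentations, the convex cores, and the theorems of Johannson and Maskit.
* Cusp shapes are found by counting edges. They give both the lower bound on the trace field and, through one cross-ratio, incommensurability. No generator of a Kleinian group is computed.

The same method also recovers the one-cusped theorem of [1] (Section 5).

**What is borrowed.** From [1] come the two hyperbolic pieces, whose face pairings I have transcribed to a tetrahedron and a cube, and the plan of stacking them and taking cyclic covers. So does the use of Thurston's cusp shape invariant [8, Ch. 6]. The passage from a triangulation to ideal octahedra, with its cusp annuli, appears in [3, 4]. The one-tetrahedron triangulation of $S^3$ is well known; see [5]. No result of [1]–[5] is assumed.

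Besides elementary 3-manifold topology, we use Mostow–Prasad rigidity (homeomorphic complete finite-volume hyperbolic 3-manifolds are isometric) and the following standard criterion [7, §§10.1, 11.1], [8, Ch. 3].

> **Gluing criterion.** Pair the faces of finitely many convex ideal hyperbolic polyhedra by isometries. Suppose that around each edge the dihedral angles sum to $2\pi$ and the return map of the edge is the identity. Then the quotient is a hyperbolic manifold. It is complete if horospheres can be chosen at the ideal vertices so that they match under the pairings.

## 2. The links

We write a face pairing by listing corresponding vertices in order. A *fold* is a pairing of two adjacent faces that fixes their common edge, its *hinge*. The *degree* of an edge of the quotient is the number of edges of the polyhedron identified to it, so a hinge has degree 1. The degree of a vertex of a triangulated surface is the number of corners at it. All face pairings below reverse the boundary orientation, so the quotients are orientable.

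**The complex $X$.** Take a regular tetrahedron $abcd$ with the pairings
$$f\colon abc\to abd,\qquad h\colon acd\to cdb .$$
Here $f$ is a fold with hinge $ab$. The other five edges form one cycle:
$$ac\xrightarrow{\,f\,}ad\xrightarrow{\,h\,}cb\xrightarrow{\,f\,}db\xrightarrow{h^{-1}}cd\xrightarrow{h^{-1}}ac. \tag{1}$$
So the quotient $X$ has one vertex and two edges, of degrees 1 and 5.

**The complex $Y$.** Take a cube with bottom $abcd$ and top $ABCD$, with $A$ above $a$ and so on, and with the pairings
$$f\colon abcd\to abBA,\qquad g\colon BCDA\to BCcb,\qquad h\colon DAad\to cdDC .$$
Here $f$ and $g$ are folds with hinges $ab$ and $BC$. The other ten edges form two cycles:
$$cd\xrightarrow{\,f\,}BA\xrightarrow{\,g\,}Bb\xrightarrow{f^{-1}}cb\xrightarrow{g^{-1}}DA\xrightarrow{\,h\,}cd, \tag{2}$$
$$ad\xrightarrow{\,f\,}aA\xrightarrow{\,h\,}Dd\xrightarrow{\,h\,}cC\xrightarrow{g^{-1}}DC\xrightarrow{h^{-1}}ad. \tag{3}$$
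So the quotient $Y$ has two vertices, $\{a,c,B,D\}$ and $\{b,d,A,C\}$. It has four edges, of degrees $1,1,5,5$, each joining the two vertices.

In each of $X$ and $Y$, the edges of degree 1 form a circle $K$ and the edges of degree 5 form a circle $U$. Both circles pass through every vertex. Each vertex link is therefore a surface of the following kind.

**Lemma 2.** *A closed connected orientable surface glued from four triangles, with vertex degrees $1,1,5,5$, is a sphere. Any two such triangulated surfaces are isomorphic.*

*Proof.* The Euler characteristic is $4-6+4=2$.

By orientability, a triangle with two of its sides glued together is folded into a cone. The tips of such cones are exactly the vertices of degree 1, so exactly two triangles are cones. By connectedness they are not glued to each other. Hence two of the six sides of the other two triangles are glued to the cones. The remaining four sides form two pairs, each joining one of these triangles to the other.

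Gluing the first pair gives a quadrilateral. The second pair cannot be adjacent sides of it, since that would create a vertex of degree 2. So it is a pair of opposite sides, and the two possible choices differ by reflection in the diagonal. Thus the surface is the two-triangle annulus with a cone on each end. ∎

**Lemma 3.** *Both $X$ and $Y$ are homeomorphic to $S^3$, and in each the circle $U$ is unknotted.*

*Proof.* The vertex links are spheres, so each complex is a closed 3-manifold. Its dual handle decomposition has one 0-handle, a 1-handle for each face pairing, a 2-handle for each edge, and a 3-handle for each vertex. The attaching circle of a 2-handle is a meridian of the corresponding edge. It runs over the 1-handles listed in that edge's cycle.

Since $U$ contains every vertex, its exterior $V$ consists of the 0-handle, the 1-handles, and the 2-handles of the hinges. The 2-handle of a hinge runs once over the 1-handle of its fold and over no other, so the two cancel. Only the 1-handle of $h$ survives. Hence $V$ is a solid torus with $\pi_1V=\langle h\rangle$.

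In each of (1), (2), (3), the exponent sum of $h$ is $\pm1$. So a meridian of $U$ is a longitude of $V$. Therefore $V$ and a neighbourhood of $U$ form the standard genus-one splitting of $S^3$, with $U$ as a core. ∎

Cut small corners off the tetrahedron and the cube. This removes a ball about each vertex, leaving a ball $X^\circ$ and a shell $Y^\circ\cong S^2\times I$. Their boundary spheres are triangulated by the *corner triangles*, and by Lemma 2 all three are isomorphic.

For $n\ge1$, glue a chain
$$X^\circ\cup\underbrace{Y^\circ\cup\dots\cup Y^\circ}_{n}$$
by any isomorphisms of the boundary triangulations. Then double the chain along its remaining boundary sphere.

Isomorphisms preserve degrees. So each gluing is a connected sum of the ambient 3-spheres, of the circles $K$, and of the circles $U$. We obtain a two-component link
$$L_n=K_n\cup U_n\subset S^3$$
with the following properties.

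**(i)** $U_n$ is unknotted, being a connected sum of unknots.

**(ii)** $\operatorname{lk}(K_n,U_n)=0$. Indeed, the reflection of the double reverses the orientations of $S^3$, $K_n$ and $U_n$, so the linking number equals its negative.

**(iii)** Each component consists of $2$ edges from tetrahedra and $4n$ edges from cubes.

## 3. The hyperbolic structure

The *shape* of a cusp with cross-section $\mathbb C/(\mathbb Z\alpha+\mathbb Z\beta)$ is the orbit $[\beta/\alpha]$ under $\mathrm{PGL}_2(\mathbb Q)$. It does not depend on the basis, and it is unchanged in finite covers. Our shapes will have purely imaginary representatives $\tau$. Since then $[\bar\tau]=[-\tau]=[\tau]$, orientations do not matter.

A *block* is a regular tetrahedron or cube with its faces paired by orientation-reversing isometries and its corners cut off. Its *edges* are the arcs left by the original edges. Thus $X^\circ$ and $Y^\circ$ are blocks.

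**Proposition 4.** *Let $N$ be a closed connected orientable 3-manifold obtained from finitely many blocks by gluing their boundary components in pairs, by isomorphisms of triangulations. Let $L\subset N$ be the link formed by the edges of the blocks.*

*(a) $N-L$ is a complete finite-volume hyperbolic manifold $\mathbb H^3/\Gamma$.*

*(b) A component of $L$ made of $p$ edges of tetrahedral blocks and $q$ edges of cubical blocks has cusp shape $[\,i(p+q\sqrt2)\,]$.*

*(c) After conjugation, $\Gamma<\mathrm{PGL}_2(F)$.*

*Proof.* Let $P$ be a regular tetrahedron or cube, centred at the origin of the Klein model, with its edge midpoints on the sphere at infinity. These midpoints span an ideal polyhedron $P^*$, an octahedron or a cuboctahedron. It is obtained by deepening the truncation of $P$ until each original edge shrinks to a point. Every edge of $P^*$ lies between a corner triangle and a *side face*, meaning a face inscribed in a face of $P$.

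The symmetries of $P$ are hyperbolic isometries. They show that the faces of $P^*$ are regular ideal polygons and that all its dihedral angles are equal. The cross-section at an ideal vertex is a Euclidean quadrilateral, so these angles are $\pi/2$.

Mark the Euclidean midpoint of each edge of $P^*$. In either adjacent face, it is the foot of the perpendicular from the centre of the face. So every isometry between faces preserves the marks. By symmetry, the four marks around an ideal vertex lie on one horosphere.

In the upper half-space model, place any edge $e$ of $P^*$ from $0$ to $\infty$, with its mark at height 1. A face containing $e$ lies over a ray from $0$. The reflection of that face which reverses $e$ acts on distances along the ray by $x\mapsto1/x$.

* If the face is a triangle, this reflection fixes the third vertex, which is therefore at distance $1$.
* If the face is a square, its reflection fixing $\infty$ shows that the other two vertices are at distances $w/2$ and $w$ for some $w$. They are exchanged by $x\mapsto1/x$, so $w=\sqrt2$.

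After a rotation, the corner triangle and the side face at $e$ thus have vertex sets
$$\{\infty,0,1\}\quad\text{and}\quad
\begin{cases}\{\infty,\,0,\,\varepsilon i\}&\text{if $P$ is a tetrahedron,}\\ \{\infty,\,0,\,\varepsilon i\sqrt2/2,\,\varepsilon i\sqrt2\}&\text{if $P$ is a cube,}\end{cases} \tag{4}$$
where $\varepsilon=\pm1$. In particular, the cross-section through the marks at an ideal vertex is a $1\times w$ rectangle, with $w=1$ for the tetrahedron and $w=\sqrt2$ for the cube. Its sides of length 1 lie in corner triangles.

(a) Replace each truncated polyhedron by its $P^*$, and glue in the same pattern by isometries. Topologically, shrinking an edge to a point and deleting that point is the same as deleting the edge. So the result is $N-L$.

Each edge of this ideal decomposition is surrounded by four right angles, two on either side of the surface of corner triangles. All gluings preserve the marks. Hence there is no translation along an edge, and the chosen horospheres match. The gluing criterion applies.

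(b) An edge of degree $m$ in a block contributes $m$ rectangles to the cusp, joined in a ring along their sides of length $w$. They form a flat cylinder of circumference $m$ and height $w$. Along a component of $L$, these cylinders are joined end to end, with corners of rectangles meeting corners. So $m$ is constant and the heights add up to $p+q\sqrt2$. The cusp lattice is generated by $m$ and $t+i(p+q\sqrt2)$ for some integer $t$, which gives the stated shape.

(c) Lift the decomposition to a tiling of $\mathbb H^3$ in which one triangle has vertices $\infty,0,1$. Call a face *good* if its vertices lie in $F\cup\{\infty\}$. A Möbius map taking three points of $F\cup\{\infty\}$ into $F\cup\{\infty\}$ belongs to $\mathrm{PGL}_2(F)$.

Any two adjacent faces of a tile are a Möbius image of (4). So if one of them is good, the other is too. By connectedness all faces are good. Since $\Gamma$ permutes the faces, $\Gamma<\mathrm{PGL}_2(F)$. ∎

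## 4. Proof of Theorem 1

**Lemma 5.** *Let $\tau=i(p+q\sqrt2)$, where $p$ and $q$ are positive integers.*

*(a) If a finite-volume hyperbolic 3-manifold has a cusp of shape $[\tau]$, then its trace field contains $F$.*

*(b) The orbit $[\tau]$ determines $q/p$.*

*Proof.* (a) Write $u_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Conjugate the group so that the cusp subgroup is generated by $u_1$ and $u_z$, with $z\in[\tau]$. Choose an element $\gamma$ not fixing $\infty$, and let $s\ne0$ be its lower left entry. The trace field contains
$$\operatorname{tr}(\gamma u_1)-\operatorname{tr}\gamma=s\qquad\text{and}\qquad\operatorname{tr}(\gamma u_z)-\operatorname{tr}\gamma=sz .$$
So it contains $z$, and hence $\tau$. Since $\tau^2=-(p^2+2q^2)-2pq\sqrt2$, it contains $\sqrt2$, and then also $i$.

(b) Put $\tau'=i(p-q\sqrt2)$. The four automorphisms of $F$, in a fixed order, send $\tau$ to $\tau,-\tau,\tau',-\tau'$. A rational Möbius map commutes with these automorphisms and preserves cross-ratios. So the cross-ratio of these four points depends only on $[\tau]$. It equals
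$$\left(\frac{\tau-\tau'}{\tau+\tau'}\right)^2=\frac{2q^2}{p^2}.\qquad∎$$

*Proof of Theorem 1.* By Proposition 4 and (iii), $S^3-L_n=\mathbb H^3/\Gamma_n$ with $\Gamma_n<\mathrm{PGL}_2(F)$, and both cusps have shape $[\,i(2+4n\sqrt2)\,]$.

A link group is generated by meridians, and these are parabolic. A matrix $\gamma\in\mathrm{GL}_2(F)$ representing a parabolic has $\det\gamma=(\operatorname{tr}\gamma/2)^2$, so it can be rescaled into $\mathrm{SL}_2(F)$. Hence $\Gamma_n<\mathrm{PSL}_2(F)$.

Fix $k\ge2$, and take the $(k-1)$-fold cyclic cover of $S^3$ branched over $U_n$. By (i) this cover is $S^3$. The preimage of $U_n$ is one circle, and by (ii) the preimage of $K_n$ is $k-1$ circles. So $L_n$ lifts to a $k$-component link, whose complement $M_{n,k}$ is a finite cover of $S^3-L_n$.

Thus $M_{n,k}$ is hyperbolic, its traces lie in $F$, and all its cusps have shape $[\,i(2+4n\sqrt2)\,]$. By Lemma 5(a), its trace field is exactly $F$.

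Suppose that $M_{n,k}$ and $M_{n',k}$ have a common finite cover. By Mostow–Prasad rigidity the two lifted metrics are isometric, so the cusp shapes agree. Lemma 5(b) gives $n=n'$. ∎

## 5. One cusp

This section is not needed for Theorem 1. The *invariant trace field* of $\mathbb H^3/\Gamma$ is the trace field of the finite-index subgroup $\Gamma^{(2)}$ generated by squares.

**Theorem 6** ([1, Theorem 2]). *There are infinitely many pairwise incommensurable one-cusped hyperbolic 3-manifolds with invariant trace field $F$.*

*Proof.* Pair the faces of the tetrahedron by $abc\to bcd$ and $abd\to cda$. The quotient has one vertex and two edges, with cycles $ab\to bc\to cd\to ab$ and $ac\to bd\to da\to ac$.

Pair opposite faces of the cube by quarter-turn screw motions of the same handedness:
$$abcd\to BCDA,\qquad adDA\to cCBb,\qquad abBA\to DdcC .$$
One edge cycle is $ab\to BC\to Dd\to ab$, and by rotational symmetry all have length 3. So the quotient has four edges, each joining the two vertices $\{a,c,B,D\}$ and $\{b,d,A,C\}$.

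In both complexes, each vertex link has four triangles, with three corners at each vertex. Making the triangles spherical with angles $2\pi/3$ shows that its universal cover is the boundary of a tetrahedron. Counting triangles shows that it is this boundary. Hence every bijection between the vertex sets of two such links extends to an isomorphism.

Form a chain of one tetrahedral block and $n\ge1$ cubical blocks. Its edges make two arcs. Close the chain with a second tetrahedral block, choosing the bijection so that all the arcs join into one circle.

By Proposition 4, the complement of this circle is hyperbolic, with group $\Gamma<\mathrm{PGL}_2(F)$ and one cusp of shape $[\,i(4+4n\sqrt2)\,]$. Since $\gamma^2/\det\gamma\in\mathrm{SL}_2(F)$ for every $\gamma\in\mathrm{GL}_2(F)$, the traces of $\Gamma^{(2)}$ lie in $F$. By Lemma 5(a) they generate $F$. By Lemma 5(b), different values of $n$ give incommensurable manifolds. ∎
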